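\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\block}{\operatorname{bl}}
\newcommand{\NC}{\mathbf{NC}}
\newcommand{\dref}{\leq_{\mathrm{ref}}}

\title[Parabolic Non-Crossing Partitions and the Cycle Lemma]{The Rank Enumeration of Parabolic Non-Crossing Partitions by the Cycle Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krattenthaler and M\"uhle counted the multi-chains of $m$-divisible non-crossing $t$-partitions with prescribed ranks. We give a short, elementary proof of their formula. A multi-chain is encoded by an array with marked cells. The binomial coefficients in the formula count arrays, and the rational factor comes from a single use of the cycle lemma. The same argument gives the refinement by block sizes.
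\end{abstract}

\maketitle

\section{Introduction}

The enumeration of chains of non-crossing partitions began with Kreweras~\cite{Kreweras}. Edelman~\cite{Edelman80} counted multi-chains with prescribed ranks, also in the case where all block sizes are multiples of a fixed integer. Krattenthaler and M\"uhle~\cite{KM} extended Edelman's formula to a family modelled on the parabolic non-crossing partitions of~\cite{MW,Williams}. Their family is defined as follows.

Consider a set partition $\pi$ of $[N]=\{1,2,\ldots,N\}$. Four integers $w<x<y<z$ form a \defn{crossing} of $\pi$ if $\{w,y\}$ and $\{x,z\}$ are contained in two different blocks, and a \defn{nesting} if the same holds for $\{w,z\}$ and $\{x,y\}$. A partition without crossings is \defn{non-crossing}. We say that $\pi$ \defn{separates} $[t]$ if $1,2,\ldots,t$ lie in $t$ different blocks. A \defn{non-crossing $t$-partition} is a partition that separates $[t]$ and has neither a nesting with $x\leq t$ nor a crossing with $x>t$.

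Let $\NC_{n;t}^{(m)}$ be the set of non-crossing $t$-partitions of $[mn]$ that are \defn{$m$-divisible}, meaning that $m$ divides all block sizes. It is ordered by refinement, written $\dref$. The \defn{rank} of an element $\pi$ is $\rk(\pi)=n-\block(\pi)$, where $\block(\pi)$ is the number of blocks.

\begin{theorem}[{\cite[Theorem~1.1]{KM}}]\label{thm:main}
Fix integers $m,n,t,l\geq1$ and $s_1,\ldots,s_{l+1}\geq0$ with $s_1+\cdots+s_{l+1}=n-t$. Then $\NC_{n;t}^{(m)}$ contains exactly
\begin{equation}\label{eq:main}
\frac{t(mn-t+1)-s_{l+1}(t-1)}{n(mn-t+1)}\binom{n}{s_1}\binom{mn}{s_2}\cdots\binom{mn}{s_l}\binom{mn-t+1}{s_{l+1}}
\end{equation}
multi-chains $\pi_1\dref\cdots\dref\pi_l$ with $\rk(\pi_h)=s_1+\cdots+s_h$ for all $h\in[l]$.
\end{theorem}

The only earlier proof for general $t$ that we know of is the one in~\cite{KM}. It is an induction on $l$, in which each step requires a substitution into a multivariate generating function, Lagrange inversion, and the evaluation of an alternating binomial sum. We treat the whole multi-chain at once. We encode it by an array with marked cells, apply the cycle lemma once, and compute one average. No generating functions or summation formulas are needed, and everything we use is proved below.

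The tools are classical. Correspondences between multi-chains of non-crossing partitions and $(l+1)$-ary trees go back to Edelman~\cite{Edelman82}; related bijections appear in~\cite{Armstrong,CM,DZ86}. Counting trees by applying the cycle lemma of Dvoretzky and Motzkin~\cite{DM} to their \L ukasiewicz codes is Raney's method~\cite{Raney}; see also~\cite{DZ90} and \cite[Section~5.3]{Stanley}. For $t=1$, combinatorial proofs by cyclic parenthesisations were given by Edelman~\cite{Edelman80} and, for the refinement by block sizes from~\cite{KMueller}, by Kim~\cite{Kim}. What we add is the treatment of the parameter $t$. Separating $[t]$ amounts to prescribing $t-1$ marks in the array, and the proportion of arrays that encode a multi-chain is the probability that one of the other marks lies in the first $t$ blocks.

Section~\ref{sec:prelim} contains two known lemmas, and Section~\ref{sec:rank} contains the encoding and the count.

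\section{Preliminaries}\label{sec:prelim}

\subsection{Non-crossing partitions}

As in \cite[Lemma~2.1]{KM}, we pass to ordinary non-crossing partitions by reversing $[t]$.

\begin{lemma}\label{lem:reverse}
Replacing $i$ by $t+1-i$ for all $i\in[t]$ maps the multi-chains $\pi_1\dref\cdots\dref\pi_l$ in $\NC_{n;t}^{(m)}$ bijectively onto the multi-chains of non-crossing partitions of $[mn]$ in which $\pi_1$ is $m$-divisible and $\pi_l$ separates $[t]$.
\end{lemma}

\begin{proof}
The replacement is an involution that preserves refinement, block sizes and separation of $[t]$. Let $w<x<y<z$ be a crossing or a nesting of a partition that separates $[t]$. Then $y>t$, since $y$ shares its block with a smaller integer. If $x>t$, the relative order of the four integers is preserved. If $x\leq t$, the first two change places, which interchanges crossings and nestings. So the configurations forbidden in a non-crossing $t$-partition become exactly the crossings. Finally, $m$-divisibility passes from $\pi_1$ to all coarser partitions, and separation passes from $\pi_l$ to all finer ones.
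\end{proof}

\subsection{The cycle lemma}

\begin{lemma}[\cite{DM,Raney}]\label{lem:cycle}
Let $p\geq1$ and $r\geq0$, and let $a_1,\ldots,a_p$ be non-negative integers with sum $p-r$. Read indices modulo $p$. Then exactly $r$ values $k\in\{0,\ldots,p-1\}$ satisfy
\[
r+a_{k+1}+\cdots+a_{k+j}>j\qquad\text{for all }0\leq j<p.
\]
\end{lemma}

\begin{proof}
For $r=0$ the condition fails at $j=0$, so let $r>0$. Put $H(i)=a_1+\cdots+a_i-i$ for $i\geq0$, so that $H(i+p)=H(i)-r$. The condition says that $H(i)>H(k+p)$ for $k\leq i<k+p$. Since $H(i)>H(i+p)$, this holds if and only if $H(k+p)$ is smaller than all earlier values of $H$. As $H$ drops by at most $1$ per step, each such record lowers the running minimum by exactly $1$. The minimum of $H$ on $\{0,\ldots,2p-1\}$ is $r$ less than its minimum on $\{0,\ldots,p-1\}$, so there are $r$ records among $H(p),\ldots,H(2p-1)$.
\end{proof}

\section{Rank enumeration in \texorpdfstring{$\bigl(\NC_{n;t}^{(m)},\dref\bigr)$}{NC}}\label{sec:rank}

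Fix $l\geq1$. A \defn{multi-chain on} an interval of integers will mean a sequence $\pi_1\dref\cdots\dref\pi_l$ of ordinary non-crossing partitions of that interval. We turn multi-chains into trees, write the trees as arrays, and then count the arrays.

A \defn{tree} is a finite rooted tree in which every non-root vertex has a colour in $[l+1]$, and the children of each vertex have distinct colours. We number the vertices $1,2,\ldots,N$ in \defn{preorder}: first the root, then the subtrees of its children by \emph{decreasing} colour, each numbered by the same rule. For $h\in[l]$, detach every vertex of colour greater than $h$ from its parent, and let $\pi_h$ be the partition of $[N]$ into the resulting components. Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[baseline=(current bounding box.center),
  v/.style={circle,draw,inner sep=1.5pt,font=\small},
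  c/.style={fill=white,inner sep=1pt,font=\tiny}]
\node[v] (v1) at (0,0) {1};
\node[v] (v2) at (-1.4,-1.1) {2};
\node[v] (v3) at (-1.4,-2.2) {3};
\node[v] (v4) at (-0.6,-3.3) {4};
\node[v] (v5) at (0,-1.1) {5};
\node[v] (v6) at (1.1,-1.1) {6};
\node[v] (v7) at (2,-2.2) {7};
\node[v] (v8) at (1.2,-3.3) {8};
\foreach \x/\y/\k in {1/2/3,1/5/2,1/6/1,2/3/2,3/4/1,6/7/1,7/8/3}
  {\draw (v\x) -- node[c]{\k} (v\y);}
\end{tikzpicture}
\qquad
$\begin{array}{r|ccc|c|cc|c|c|}
 &1&6&7&2&3&4&5&8\\ \hline
\text{colour }3&\bullet&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot\\
\text{colour }2&\bullet&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot&\cdot\\ \hline
\end{array}$
\caption{The tree and the five cards of the multi-chain with $\pi_1=167\,|\,2\,|\,34\,|\,5\,|\,8$ and $\pi_2=1567\,|\,234\,|\,8$. The colour of a vertex is written on the edge above it.}
\label{fig:example}
\end{figure}

\begin{proposition}\label{prop:trees}
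This construction is a bijection from trees with $N$ vertices to multi-chains on $[N]$.
\end{proposition}

\begin{proof}
Consider the following \defn{gluing}. Cut $\{2,\ldots,N\}$, from left to right, into possibly empty intervals $I_{l+1},\ldots,I_1$, and choose a multi-chain on each non-empty one. To form $\pi_h$, take the blocks of their $h$-th members, and merge $\{1\}$ with the block of $\min I_i$ for every non-empty $I_i$ with $i\leq h$. The result is a multi-chain on $[N]$: if an unmerged block in $I_i$ crossed the merged block, it would already cross the block of $\min I_i$.

The partitions of a tree are obtained by gluing those of the subtrees below its root. By induction on $N$, it therefore suffices to show that every multi-chain on $[N]$ arises from exactly one gluing.

Given a multi-chain, write $x\sim_h y$ if $x$ and $y$ share a block of $\pi_h$. For $h\in[l]$, let $q_h$ be the least $x>1$ with $1\sim_h x$, or $N+1$ if there is none. Put $q_{l+1}=2$ and $q_0=N+1$, so that $q_{l+1}\leq\cdots\leq q_0$. In any gluing, $I_{l+1}\cup\cdots\cup I_{h+1}=\{2,\ldots,q_h-1\}$. So we are forced to choose $I_i=\{q_i,\ldots,q_{i-1}-1\}$ and the restrictions of the given multi-chain to these intervals.

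To see that this choice works, suppose that $x<y$ lie in different intervals and $x\sim_h y$. Then $1<x<q_i\leq y$ for some $i\in[l]$. With $g=\max\{h,i\}$ we have $1\sim_g q_i$ and $x\sim_g y$, hence $1\sim_g x$ because $\pi_g$ is non-crossing. The minimality of $q_i$ excludes $g=i$, so $1\sim_h x$. Thus every block of $\pi_h$ other than the block of $1$ lies in a single interval. The block of $1$ avoids $I_i$ for $i>h$, and it contains $\min I_i$ for every non-empty $I_i$ with $i\leq h$. Hence gluing returns $\pi_h$.
\end{proof}

Let $B_1,\ldots,B_b$ be the blocks of $\pi_1$, listed by increasing minima. A vertex has at most one child of colour $1$, so each $B_j$ is a downward path in the tree. We record this path on a \defn{card}: an array with $l$ rows, for the colours $l+1,\ldots,2$, and with one column for each vertex of $B_j$, in increasing order. A cell is \defn{marked} if its vertex has a child of its colour. In general, a card is any array with these $l$ rows and a positive number of columns (its \defn{width}), with some cells marked. Its \defn{corner} is the cell of colour $l+1$ in the first column.

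\begin{lemma}\label{lem:cards}
Listing the cards of $B_1,\ldots,B_b$ is a bijection from multi-chains on $[N]$ with $\block(\pi_1)=b$ to sequences of $b$ cards, of total width $N$ and with $b-1$ marks in all, such that
\begin{equation}\label{eq:ballot}
\text{the first $j$ cards carry at least $j$ marks, for all $j<b$.}
\end{equation}
Moreover,
\begin{enumerate}
\item[(i)] there are $\block(\pi_h)-1$ marks of colour greater than $h$, for $h\in[l]$;
\item[(ii)] for $t\in[b]$, the partition $\pi_l$ separates $[t]$ if and only if the corners of the first $t-1$ cards are marked.
\end{enumerate}
\end{lemma}

\begin{proof}
View each card as a path with a temporary leaf for every mark. To rebuild the tree, start with the first path. Once $j$ paths are in place, the top of the next path must replace the first temporary leaf in preorder. Conversely, this rule does add the paths by increasing minima. After $j$ paths, the number of temporary leaves is the number of marks on the first $j$ cards, minus $j-1$. So the rule can be carried out, with no temporary leaf left at the end, exactly when \eqref{eq:ballot} holds and there are $b-1$ marks. With Proposition~\ref{prop:trees}, this gives the bijection.

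The minima of the blocks of $\pi_h$ are the root and the vertices of colour greater than $h$, which proves~(i). In particular, $\pi_l$ separates $[t]$ if and only if $2,\ldots,t$ have colour $l+1$. A vertex of colour $l+1$ directly follows its parent in preorder, so this says that each $j\in[t-1]$ has a child of colour $l+1$. If $1,\ldots,j-1$ have such children, then $1,\ldots,j$ are the minima of $B_1,\ldots,B_j$, and so $j$ has such a child exactly when the corner of the $j$-th card is marked. This proves~(ii).
\end{proof}

We now count. The only property of $m$-divisibility that matters is that it does not depend on the order of the blocks.

\begin{theorem}\label{thm:general}
Let $1\leq t\leq b\leq N$, and let $s_2,\ldots,s_{l+1}$ be non-negative integers with sum $b-t$. Let $\Lambda$ be a non-empty set of compositions of $N$ into $b$ positive parts that is closed under permuting the parts. Consider the multi-chains on $[N]$ in which the block sizes of $\pi_1$ form a member of $\Lambda$, the partition $\pi_l$ separates $[t]$, and $\block(\pi_h)=b-(s_2+\cdots+s_h)$ for $h\in[l]$. Their number is
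\begin{equation}\label{eq:general}
\frac{t(N-t+1)-s_{l+1}(t-1)}{b(N-t+1)}\,|\Lambda|\binom{N}{s_2}\cdots\binom{N}{s_l}\binom{N-t+1}{s_{l+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Choose the widths of $b$ cards according to a member of $\Lambda$. Mark the corners of the first $t-1$ cards, and then mark $s_i$ further cells of colour $i$, for $i=2,\ldots,l+1$. Call these $b-t$ further marks \defn{free}. The set $\mathcal A$ of all sequences of cards so obtained has size
\[
|\mathcal A|=|\Lambda|\binom{N}{s_2}\cdots\binom{N}{s_l}\binom{N-t+1}{s_{l+1}}.
\]
By Lemma~\ref{lem:cards}, our multi-chains correspond to the members of $\mathcal A$ that satisfy~\eqref{eq:ballot}. We must show that their proportion $P$ in $\mathcal A$ is the fraction in~\eqref{eq:general}. The marked corners ensure \eqref{eq:ballot} for $j<t$. For $b=t$ this gives $P=1$, as required, so assume $b>t$.

For a member of $\mathcal A$, let $r$ be the number of free marks on the first $t$ cards, and let $a_j$ be the number of marks on card $t+j$. Then $a_1+\cdots+a_{b-t}=b-t-r$, and the remaining conditions in \eqref{eq:ballot} read
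\[
r+a_1+\cdots+a_j>j\qquad\text{for all }0\leq j<b-t.
\]
Each of the $b-t$ cyclic shifts of the last $b-t$ cards permutes $\mathcal A$ and preserves $r$. By Lemma~\ref{lem:cycle}, exactly $r$ of them send the given member to one that satisfies~\eqref{eq:ballot}. Averaging over $\mathcal A$, we obtain
\[
(b-t)P=\bar r,
\]
where $\bar r$ is the mean of $r$ on $\mathcal A$.

By the symmetry of $\Lambda$, the total width of the first $t$ cards has mean $tN/b$. Given the widths, the free marks of a colour $i\leq l$ are chosen uniformly among $N$ cells. Those of colour $l+1$ are chosen uniformly among the $N-t+1$ cells left after removing the $t-1$ prescribed corners, all of which lie on the first $t$ cards. Therefore
\begin{align*}
\bar r&=(s_2+\cdots+s_l)\,\frac tb+s_{l+1}\,\frac{tN/b-t+1}{N-t+1}\\
&=(b-t)\left(\frac tb-\frac{s_{l+1}(t-1)}{b(N-t+1)}\right),
\end{align*}
where we used $s_2+\cdots+s_l=b-t-s_{l+1}$. Dividing by $b-t$ gives the required value of $P$.
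\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reverse}, we may apply Theorem~\ref{thm:general} with $N=mn$ and $b=n-s_1$, where $\Lambda$ is the set of compositions of $mn$ into $b$ positive multiples of $m$. Since $|\Lambda|=\binom{n-1}{b-1}=\frac bn\binom{n}{s_1}$, the expression \eqref{eq:general} becomes~\eqref{eq:main}.
\end{proof}

\begin{remark}
To prescribe in addition that $\pi_1$ has $b_i$ blocks of size $mi$, where $\sum_i b_i=b$ and $\sum_i ib_i=n$, let $\Lambda$ consist of the orderings of these sizes. Then $|\Lambda|=\binom{b}{b_1,\ldots,b_n}$, and \eqref{eq:general} is the refined formula of \cite[Theorem~3.3]{KM}.
\end{remark}

\end{document}
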